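# Unconditional flux laws for the stochastic two-dimensional Navier–Stokes equations on the β-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The third-order flux laws of two-dimensional turbulence have been derived for stationary solutions of the stochastic Navier–Stokes equations under unverified hypotheses on the solutions. We prove them with no such hypothesis, for every stationary solution, when the drag is small and the domain is wide. In a no-slip β-plane channel, a fixed random stirring together with one very long zonal forcing mode gives all five laws of the dual cascade, with error bounds. The extra mode may be steady with amplitude tending to zero, or white in time. On a torus, the three direct-cascade laws need no extra mode if the injected vortices have nonzero circulation. In these examples the energy input at the largest scales diverges. We also show that the Coriolis force does not change the longitudinal laws.

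## 1. Introduction

### 1.1 Known results

Consider a two-dimensional flow stirred at scale 1, with energy input $\varepsilon$ and enstrophy input $\eta$. Its third-order structure functions, defined in (1.3), are predicted [4, 10, 13, 17] to obey

$$S_\omega\sim-2\eta l,\qquad S_u\sim\tfrac14\eta l^3,\qquad S_\parallel\sim\tfrac18\eta l^3\qquad(l\ll1),\tag{D}$$

$$S_u\sim2\varepsilon l,\qquad S_\parallel\sim\tfrac32\varepsilon l\qquad(l\gg1),\tag{I}$$

as the viscosity $\nu$ and the drag $\alpha$ vanish. The rigorous results are as follows.

- Bedrossian, Coti Zelati, Punshon-Smith and Weber [3] derived (D) and (I) on the torus without rotation. They assume *weak anomalous dissipation* (WAD), namely $(\nu+\alpha)\mathbb E\|\omega\|^2\to0$.
- Dudley [9] showed, on the torus without drag, that the laws are equivalent to the escape of the dissipation to high or low wavenumbers.
- Cacchiò, Hannani and Staffilani [5] obtained the first two laws of (D) in a no-slip β-plane channel, assuming $\sup_{\nu,\alpha}\mathbb E\|\omega\|^2<\infty$.
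- In [6] the same authors weakened this assumption to WAD and added the first law of (I). They left the longitudinal laws open, and expected the Coriolis force to change them drastically.

All these results are conditional. An unconditional law is known for a passive scalar [1]. To my knowledge, none of (D), (I) has been proved unconditionally for stationary solutions of the Navier–Stokes equations themselves.

### 1.2 Setting

Write $z=(x,y)$, $u=(u_1,v)$, $\omega=\partial_xv-\partial_yu_1$, $\nabla^\perp=(-\partial_y,\partial_x)$ and $\mathbb T_L=\mathbb R/L\mathbb Z$. Throughout,

$$0<\nu,\alpha\le1,\qquad L\ge4,\qquad f_0\in\mathbb R,\qquad|\beta|\le\nu^{-1/2}.$$

Any fixed $\beta$ is thus allowed once $\nu$ is small. Let $B_0,B_1,\dots$ be independent Brownian motions.

**The channel.** On $D=\mathbb T_L\times(0,H)$, with $u=0$ on the walls and $\nabla\cdot u=0$, consider

$$du+\big(u\cdot\nabla u+(f_0+\beta y)u^\perp+\nabla p\big)dt=(\nu\Delta u-\alpha u)dt+d\zeta+(\sin ky,0)\,d\xi.\tag{1.1}$$

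To define the stirring $\zeta$, fix any nonzero smooth $\Psi$ with compact support in the open unit disc. Put $g=\nabla^\perp\Psi$ and $\gamma=\Delta\Psi$. Let

$$\zeta=\sum_{j\ge1}(g*e_j)B_j,$$

where $(e_j)$ is an orthonormal basis of $L^2(\mathbb T_L\times(1,H-1))$. Away from the walls this noise is homogeneous. Its inputs per unit area are $\varepsilon=\frac12\int|g|^2$ and $\eta=\frac12\int\gamma^2$.

We call the last term of (1.1) the *wind*. Here $\xi=at+cB_0$, and $k\in\frac{2\pi}H\mathbb Z$ satisfies $\frac12\sqrt{\alpha/\nu}\le k\le\sqrt{\alpha/\nu}$. We consider two choices:

- **(S)** a steady wind, $a=\alpha^{1/4}$ and $c=0$;
- **(W)** a white-in-time wind, $a=0$ and $c=\alpha^{-1/4}$.

In case (W), (1.1) is an equation of the form studied in [5, 6]. With $\gamma_j=\gamma*e_j$ and $W=\sum_{j\ge1}\gamma_jB_j$, the vorticity satisfies

$$d\omega+(u\cdot\nabla\omega+\beta v)dt=(\nu\Delta\omega-\alpha\omega)dt+dW-k\cos(ky)\,d\xi.\tag{1.2}$$

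**The torus.** Our third case has no wind.

- **(V)** Take (1.2) with $a=c=0$ on $D=\mathbb T_L\times\mathbb T_H$, with $\omega$ of mean zero and $u=\nabla^\perp\Delta^{-1}\omega$. Now $\gamma$ is any fixed smooth function supported in the unit disc with $\int\gamma\ne0$, and $(e_j)$ is an orthonormal basis of the mean-zero functions in $L^2(D)$. Again $\eta=\frac12\int\gamma^2$.

Stationary solutions exist in each case by the usual Krylov–Bogolyubov argument [7, 12]. We do not need uniqueness.

**Averages.** Increments are not defined across a wall, and no-slip walls create vorticity. In the channel we therefore use a bulk weight, as in [14]. Fix $0\le\phi_0\in C_c^\infty(0,1)$ with $\int\phi_0^3=1$, and set $\phi(y)=\phi_0(y/H)$ and $\rho=\phi^3$. On the torus set $\rho=1$. Define

$$[f]=\frac1{LH}\int_Df,\qquad\langle f\rangle=\mathbb E[\rho f],\qquad\delta_rf=f(\cdot+r)-f.$$

With $dn$ the uniform probability measure on the unit circle, let

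$$\begin{gathered}S_\omega(l)=\int\langle|\delta_{ln}\omega|^2\,\delta_{ln}u\cdot n\rangle\,dn,\qquad S_u(l)=\int\langle|\delta_{ln}u|^2\,\delta_{ln}u\cdot n\rangle\,dn,\\ S_\parallel(l)=\int\langle(\delta_{ln}u\cdot n)^3\rangle\,dn.\end{gathered}\tag{1.3}$$

### 1.3 Results

Let $\mathcal C(r)=\frac12\int_{\mathbb R^2}\gamma(z)\gamma(z+r)\,dz$. The following profiles depend only on $\gamma$ (compare [16]):

$$\begin{gathered}S^0_\omega(l)=-\frac2{\pi l}\int_{|r|<l}\mathcal C,\qquad S_u^0(l)=-\frac1{2l}\int_0^l(l^2-t^2)S_\omega^0(t)\,dt,\\ S^0_\parallel(l)=\frac3{l^3}\int_0^lt^2S_u^0(t)\,dt.\end{gathered}\tag{1.4}$$

We measure the distance to them by

$$\mathcal E(l)=\frac{|S_\omega-S_\omega^0|}{l}+\frac{|S_u-S_u^0|+|S_\parallel-S^0_\parallel|}{l^3}.$$

Below, $N$ and $C$ depend only on $\gamma$ and $\phi_0$, and $\Lambda=L/(\alpha\nu)$.

**Theorem 1 (unconditional flux laws).** *Consider case* (S), (W) *or* (V), *and suppose that*

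$$\alpha\le(\nu/L)^{64},\qquad H\ge\Lambda^N.\tag{1.5}$$

*Then every stationary solution satisfies* $\big|\nu\langle|\nabla\omega|^2\rangle-\eta\big|\le C/L$ *and*

$$\mathcal E(l)\le C/L\qquad\text{for }\alpha^{1/32}\le l\le L/2.\tag{1.6}$$

*In particular, for* $\alpha^{1/32}\le l\le1$,

$$\Big|\frac{S_\omega}l+2\eta\Big|+\Big|\frac{S_u}{l^3}-\frac\eta4\Big|+\Big|\frac{S_\parallel}{l^3}-\frac\eta8\Big|\le C\Big(l^2+\frac1L\Big).\tag{1.7}$$

*In cases* (S) *and* (W), *for* $2\le l\le L/2$,

$$\Big|\frac{S_u}l-2\varepsilon\Big|+\Big|\frac{S_\parallel}l-\frac32\varepsilon\Big|\le C\Big(\frac1{l^4}+\frac{l^2}L\Big).\tag{1.8}$$

Let $\nu\to0$ and $L\to\infty$ subject to (1.5). Then (D) holds for $\nu^2\le l\ll1$, and in the channel (I) holds for $1\ll l\ll\sqrt L$. In particular, the two limits in the main theorem of [5] hold for the averages (1.3) with no assumption on the solutions. The enstrophy input of the wind tends to zero, as the proof of Lemma 4 shows.

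The second result concerns the channel without wind, and requires no relation between $\nu$ and $\alpha$.

**Theorem 2 (longitudinal laws under WAD).** *Consider* (1.1) *with* $a=c=0$ *and* $H\ge\Lambda^N$. *Every stationary solution satisfies*

$$\mathcal E(l)\le C\Big(\frac{\sqrt{\nu\langle\omega^2\rangle}}{l}+\alpha\langle\omega^2\rangle+\frac1\Lambda\Big)\qquad\text{for }\nu\le l\le L/2.$$

*Hence, if* $\nu,\alpha\to0$, $L\to\infty$ *and* $(\nu+\alpha)\langle\omega^2\rangle\to0$, *then all five laws hold, with constants independent of* $f_0$ *and* $\beta$.

**Scope.** In Theorem 1 the energy input at the largest scales diverges. The constant $\varepsilon$ in (1.8) is the input at scale 1. In fact $\nu\langle\omega^2\rangle\to\infty$ by Lemma 6, so these solutions violate WAD and are not covered by the criteria of [3, 5, 6]. The unconditional problem with bounded total energy input remains open. We have not optimized the exponents in (1.5).

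**Method.** The proof of Theorem 1 has three steps.

1. The enstrophy balance bounds the Reynolds stress independently of the size of the zonal flow. The force therefore builds a very large shear at most points.
2. This shear makes the non-zonal vorticity small in probability.
3. A renormalized enstrophy balance shows that almost all dissipation occurs where the non-zonal vorticity is small. It must then occur at small scales.

Step 3 replaces the uniform higher moment bounds that are not available. The physical picture is that of turbulence in a strong mean flow [11]. Step 2 uses a finite-difference analogue of the cross term in hypocoercivity [2], and renormalization is in the spirit of [8].

## 2. Conventions and crude bounds

The forces are smooth in space, and $\zeta$ is supported away from the walls. Stationary solutions are therefore strong solutions [12]. They are smooth in space inside $D$, by the usual interior bootstrap for the vorticity equation [15], applied after subtracting the noise. We may thus use Itô's formula pointwise in the interior. Integrations by parts are done before taking expectations. By Lemma 3, all stochastic integrals below are true martingales.

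Write $\|f\|_p=[|f|^p]^{1/p}$ and $\|f\|=\|f\|_2$. The letter $P$ denotes any quantity bounded by $C$ times an absolute power of $\Lambda$. We call an error *negligible*, and use the sign $\simeq$, if it is at most $PH^{-1/2}$. Only finitely many such bounds occur. We take $N$ so large that all of them are at most $C\Lambda^{-4}$.

In the channel let $\chi(y)=\chi_0(y/H)$, where $\chi_0\in C_c^\infty(0,1)$, $0\le\chi_0\le1$, and $\chi_0=1$ near $\operatorname{supp}\phi_0$. For large $N$, we have $\chi=1$ within distance $2L$ of $\operatorname{supp}\rho$.

**Lemma 3.** *In the channel,*

$$\mathbb E\,(1+\|u\|^2)(\|u\|^2+\|\nabla u\|^2)\le P,\qquad\mathbb E\|\chi\nabla\omega\|^2\le P,$$

$$\mathbb E\,\|u\|\big(\|u\|_4^2+\|\chi\omega^2\|\big)\le PH^{1/2}.$$

*On the torus the same expectations, with* $\chi=1$, *are finite.*

*Proof.* The Coriolis force does no work, so the drift of $\|u\|^2$ is at most

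$$-2\nu\|\nabla u\|^2-2\alpha\|u\|^2+2a\|u\|+2\varepsilon+c^2.$$

Its quadratic variation has rate at most $P\|u\|^2$. Itô's formula for $\|u\|^2$ and $\|u\|^4$, with stationarity, gives the first bound in the standard way.

Tile $D$ by rectangles with sides between 1 and 2, and use $W^{1,1}\subset L^2$ on each. This gives $\|f\|\le C(LH)^{1/2}(\|f\|_1+\|\nabla f\|_1)$. Hence

$$\begin{aligned}\|u\|_4^2&\le C(LH)^{1/2}\|u\|(\|u\|+\|\nabla u\|),\\ \|\chi\omega^2\|&\le C(LH)^{1/2}\|\omega\|(\|\omega\|+\|\chi\nabla\omega\|).\end{aligned}\tag{2.1}$$

By (1.2), the drift of $\|\chi\omega\|^2$ is at most

$$-2\nu\|\chi\nabla\omega\|^2+CH^{-1}\|u\|\,\|\chi\omega^2\|+P(1+\|u\|^2+\|\omega\|^2).$$

By (2.1) and Young's inequality, this is at most

$$-\nu\|\chi\nabla\omega\|^2+P(1+\|u\|^2)(1+\|\nabla u\|^2).$$

Stationarity gives the second bound. The third follows from (2.1) and Cauchy–Schwarz. On the torus the same argument applies, with constants that may depend on $H$. ∎

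Since $|\rho'|+|\rho''|\le C/H$, we have the following rule. If $\mathbb E[\mathbf 1_{\chi=1}|f|]\le PH^{1/2}$, then

$$\langle f(\cdot+r)\rangle\simeq\langle f\rangle\quad(|r|\le L),\qquad\langle\partial_if\rangle\simeq0,\qquad\langle\partial_i\partial_jf\rangle\simeq0.\tag{2.2}$$

By Lemma 3, this applies to quadratic expressions in $u,\nabla u,\nabla\omega$, and to the cubic expressions in (1.3). On the torus, all errors involving derivatives or increments of $\rho$ vanish, so only finiteness is needed.

Finally, for $z$ within distance $L$ of $\operatorname{supp}\rho$ and $|r|\le L/2$, Parseval's identity gives

$$\sum_j\gamma_j(z)\gamma_j(z+r)=2\mathcal C(r),\qquad\mathcal C(0)=\eta.\tag{2.3}$$

In case (V), the negligible constant $(\int\gamma)^2/(LH)$ is subtracted from $2\mathcal C(r)$.

## 3. Relations for the structure functions

Put $\mu=k(c+a\alpha^{-1/2})$. Then $\mu=0$ when there is no wind. In cases (S) and (W), $\mu\le\alpha^{1/4}\nu^{-1/2}\le1/L$ by (1.5).

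The next lemma is a bulk version of the Kármán–Howarth–Monin relation of [3, 5]. The cancellation of the Coriolis term was observed in [6].

**Lemma 4.** *We have*

$$\nu\langle|\nabla\omega|^2\rangle+\alpha\langle\omega^2\rangle\simeq\eta+O(\mu).\tag{3.1}$$

*For* $0<l\le L/2$,

$$S_\omega(l)\simeq S_\omega^0(l)+4\nu\int\langle\delta_{ln}\omega\;n\cdot\nabla\omega\rangle\,dn+O\big(l(\alpha\langle\omega^2\rangle+\mu)\big).\tag{3.2}$$

*Proof.* For any divergence-free field $w$,

$$w_2\operatorname{curl}w=\tfrac12\partial_x(w_2^2-w_1^2)-\partial_y(w_1w_2).\tag{3.3}$$

So $\beta\langle v\omega\rangle$ and $\beta\langle\delta_rv\,\delta_r\omega\rangle$ are negligible. Itô's formula for $[\rho\omega^2]$, together with (2.2), gives

$$\nu\langle|\nabla\omega|^2\rangle+\alpha\langle\omega^2\rangle\simeq\eta+\tfrac12c^2k^2\langle\cos^2ky\rangle-ak\langle\omega\cos ky\rangle.$$

The last two terms are bounded by $\mu^2+\mu(\alpha\langle\omega^2\rangle)^{1/2}$. This gives first $\alpha\langle\omega^2\rangle\le C$, and then (3.1).

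Next apply Itô's formula to $\int_{|r|<l}[\rho|\delta_r\omega|^2]\,dr$. The nonlinear term is

$$2\delta_r\omega\;\delta_r(u\cdot\nabla\omega)=\nabla_z\cdot(|\delta_r\omega|^2u)+\nabla_r\cdot(|\delta_r\omega|^2\delta_ru).$$

The first divergence is negligible. Using (2.3) and the divergence theorem in $r$, we obtain

$$S_\omega(l)\simeq\frac1{2\pi l}\int_{|r|<l}\Big(4\eta-4\mathcal C(r)-2\nu\langle|\nabla\delta_r\omega|^2\rangle-2\alpha\langle|\delta_r\omega|^2\rangle+O(\mu)\Big)dr.$$

Now insert

$$|\nabla\delta_r\omega|^2=|\nabla\omega|^2+|\nabla\omega(\cdot+r)|^2-2\nabla_r\cdot(\delta_r\omega\,\nabla\omega),$$

and use (2.2) and (3.1). This gives (3.2). ∎

The other two structure functions follow from $S_\omega$ by kinematics alone. For isotropic fields these relations are classical [4, 13]. Averaging over the circle makes isotropy unnecessary.

**Lemma 5.** *For* $0<l\le L/2$,

$$S_u(l)\simeq-\frac1{2l}\int_0^l(l^2-t^2)S_\omega(t)\,dt,\qquad S_\parallel(l)\simeq\frac3{l^3}\int_0^lt^2S_u(t)\,dt.\tag{3.4}$$

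*Proof.* Let $w$ be a smooth divergence-free field, either doubly periodic or compactly supported in $\mathbb T_L\times\mathbb R$. Define $\Sigma_\omega,\Sigma_u,\Sigma_\parallel$ as in (1.3), with $w$ in place of $u$ and $\int dz$ in place of $\langle\cdot\rangle$. We first show that they satisfy (3.4) exactly. A superscript $+$ denotes evaluation at $z+r$.

*First identity.* For a scalar $f$, integration by parts gives

$$\nabla_r\cdot\int|\delta_rf|^2\delta_rw\,dz=-2\int\big(f\,(w\cdot\nabla f)^++(w\cdot\nabla f)f^+\big)dz.$$

Apply this to the components of $w$ and to $\operatorname{curl}w$. Recall that $\Delta w=\nabla^\perp\operatorname{curl}w$ and $\operatorname{curl}(w\cdot\nabla w)=w\cdot\nabla\operatorname{curl}w$. With $Q(r)=\nabla_r\cdot\int|\delta_rw|^2\delta_rw\,dz$, we get

$$\nabla_r\cdot\int|\delta_r\operatorname{curl}w|^2\delta_rw\,dz=-\Delta Q(r).$$

Let $Q^\circ(l)=\int Q(ln)\,dn$. The divergence theorem gives $(l\Sigma_u)'=lQ^\circ$ and $\Sigma_\omega=-(Q^\circ)'$. Since $Q(0)=0$, two integrations give the first identity.

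*Second identity.* Let $r=ln$ with $n=(\cos\vartheta,\sin\vartheta)$. Write $w_n=w\cdot n$ and $w_\tau=w\cdot n^\perp$. Expand the cubes and use the substitution $(z,n)\mapsto(z+ln,-n)$. This gives

$$\Sigma_\parallel=6\iint w_n^2w_n^+\,dz\,dn,\qquad\Sigma_u-\Sigma_\parallel=2\iint\big(w_\tau^2w_n^++2w_nw_\tau w_\tau^+\big)dz\,dn.$$

For fixed $z$, incompressibility gives $\int w_n^+dn=0$ and $\partial_l(lw_n^+)+\partial_\vartheta w_\tau^+=0$. Moreover $w_n^2+w_\tau^2$ does not depend on $n$, and $\partial_\vartheta(w_n^2)=2w_nw_\tau$. Therefore

$$\int w_\tau^2w_n^+\,dn=-\int w_n^2w_n^+\,dn,\qquad\int2w_nw_\tau w_\tau^+\,dn=\int w_n^2\,\partial_l(lw_n^+)\,dn.$$

Adding these, we find $\Sigma_u-\Sigma_\parallel=\frac l3\Sigma_\parallel'$. That is, $(l^3\Sigma_\parallel)'=3l^2\Sigma_u$.

*Inserting the weight.* On the torus take $w=u$. In the channel, let $J=\partial_x^{-1}$ act on functions with zero mean in $x$. Its norm on each $L^p$ is at most $L$. The $x$-mean of $v$ vanishes, so we may set

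$$w=\phi u-(\phi'Jv,0).$$

This field is divergence-free and compactly supported, and

$$\operatorname{curl}w=\phi\omega-\phi'(u_1+J\partial_xu_1)+\phi''Jv.$$

Here $J\partial_xu_1$ is $u_1$ minus its $x$-mean. For $|r|\le L$ and $p=2,4$, it follows that

$$\|\delta_rw-\phi\,\delta_ru\|_p\le\frac{CL}H\|u\|_p,$$

$$\|\delta_r\operatorname{curl}w-\phi\,\delta_r\omega\|_4\le\frac{CL}H\big(\|u\|_4+\|\chi\omega^2\|^{1/2}\big).$$

Hölder's inequality with exponents $2,4,4$ and Lemma 3 now give $\mathbb E\Sigma/(LH)\simeq S$ for each of the three structure functions. ∎

**Remark.** By mollification, the exact identity $\Sigma_\parallel(l)=3l^{-3}\int_0^lt^2\Sigma_u\,dt$ holds for every compactly supported divergence-free $L^3$ field. It therefore also applies to the zero extensions used in [6], for any force and any channel width.

**Asymptotics of the profiles.** The function $\mathcal C$ is smooth and even, so $\mathcal C(r)=\eta+O(|r|^2)$. By (1.4),

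$$S_\omega^0=-2\eta l+O(l^3),\qquad S_u^0=\tfrac14\eta l^3+O(l^5),\qquad S^0_\parallel=\tfrac18\eta l^3+O(l^5).\tag{3.5}$$

In the channel, $\mathcal C=-\Delta\mathcal V$, where $\mathcal V(r)=\frac12\int g(z)\cdot g(z+r)\,dz$. Hence $S_\omega^0=4\frac d{dl}\int\mathcal V(ln)\,dn$, and

$$S_u^0=2\varepsilon l-\frac2{\pi l}\int_{|r|<l}\mathcal V.$$

The function $\mathcal V$ is supported in $|r|\le2$, and $\int\mathcal V=\frac12|\int g|^2=0$. Thus

$$S_u^0=2\varepsilon l,\qquad S_\parallel^0=\tfrac32\varepsilon l+O(l^{-3})\qquad(l\ge2).\tag{3.6}$$

**Proof of Theorem 2.** Here $\mu=0$. By Cauchy–Schwarz and (3.1), the viscous term in (3.2) is at most $C\sqrt{\nu\langle\omega^2\rangle}+C\Lambda^{-2}$. Insert the resulting bound for $S_\omega-S_\omega^0$ into (3.4). Since $l\ge\nu\ge1/\Lambda$, this gives the stated bound on $\mathcal E$. The five laws follow from (3.5) and (3.6). ∎

## 4. Proof of Theorem 1

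Set

$$K=\alpha^{-1/64}\ge L/\nu,\qquad\sigma=K^{-3},\qquad h=K^{-5},\qquad M=K^{13}.$$

Negligible errors are at most $CK^{-64}$, and we absorb them without comment. By (2.2), the weighted bounds below also hold for translates by at most $L$.

Let $\bar f(y)$ be the mean of $f$ in $x$. Write $\tilde f=f-\bar f$ and $|f|_*=\big(\overline{|f|^2}\big)^{1/2}$. A prime on a function of $y$ denotes $\partial_y$. Then $\bar u=(U,0)$ and $\bar\omega=-U'$. Put

$$\theta=\tilde\omega,\qquad R=\overline{\tilde u_1v}.$$

By (3.3), $R'=-\overline{v\theta}$.

The identity $|\nabla\tilde u|^2-\theta^2=\sum_{i,j}\partial_i\partial_j(\tilde u_i\tilde u_j)$ shows that $\langle|\nabla\tilde u|^2\rangle\simeq\langle\theta^2\rangle$. So (3.1) and the Poincaré inequality in $x$ give

$$\langle|\nabla\omega|^2\rangle\le\frac C\nu,\qquad\langle\theta^2\rangle\le\frac{CL^2}\nu,\qquad\big\langle\sup_x|\tilde u|^2\big\rangle\le\frac{CL^4}\nu.\tag{4.1}$$

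In particular,

$$\langle|R|+|R'|\rangle\le CK^4.\tag{4.2}$$

Equation (1.2) splits into

$$d\bar\omega=(\nu\bar\omega''-\alpha\bar\omega+R'')dt+d\bar W-k\cos(ky)\,d\xi,\tag{4.3}$$

$$d\theta=(-U\partial_x\theta+\nu\Delta\theta+F)dt+\sum_j\tilde\gamma_j\,dB_j,\tag{4.4}$$

where $F=-(\tilde u\cdot\nabla\omega)^{\sim}-\beta v-\alpha\theta$. By (4.1) and $|\beta|\le\nu^{-1/2}$,

$$\langle|F|_*\rangle\le CL^2/\nu\le CK^2.\tag{4.5}$$

By (2.3), $\sum_j\bar\gamma_j^2\le\frac2L\int\mathcal C(x,0)\,dx\le C/L$. Hence, near $\operatorname{supp}\rho$,

$$2\eta-C/L\le\sum_j|\tilde\gamma_j|_*^2\le2\eta.\tag{4.6}$$

### Step 1. The zonal shear is large at most points

Let $b(s)=M^2/(M^2+s^2)$. This function is $1/M$-Lipschitz.

**Lemma 6.** $\langle b(\bar\omega)\rangle\le C/K$.

*Proof.* We first extend (4.3) to all $y\in\mathbb R$, in the sense of distributions. On the torus we use periodicity. In the channel, the $x$-mean of (1.1) is the Dirichlet problem

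$$dU=(\nu U''-\alpha U-R')dt+d\bar\zeta_1+\sin(ky)\,d\xi,\qquad U|_{y=0,H}=0.$$

Extend $U$ and $\bar\zeta_1$ as odd $2H$-periodic functions, extend $R$ as an even one, and differentiate in $y$.

Let $G_t$ be the heat kernel on $\mathbb R$. Duhamel's formula gives

$$\bar\omega(T)=e^{-\alpha T}G_{\nu T}*\bar\omega(0)+Y_T+Z_T,\qquad Y_T=\int_0^Te^{-\alpha t}\,G_{\nu t}'*R'(T-t)\,dt.$$

Here $Z_T$ solves (4.3) with $R=0$ and zero initial data.

*The nonlinear part.* For $f=R$ or $f=R'$, and every $s\in\mathbb R$,

$$\langle|f(\cdot-s)|\rangle\le CK^4+P|s|/H.$$

In the channel this follows from (4.2) and Lemma 3. Indeed, $\rho(\cdot+s)-\rho$ is bounded by $C|s|/H$ and is supported in two intervals of length $H$. On the torus it is just (4.2).

For $\nu t\le1$, use $\int|G'_{\nu t}|\le C(\nu t)^{-1/2}$. For $\nu t\ge1$, write $G'*R'=G''*R$ and use $\int|G''_{\nu t}|\le C(\nu t)^{-1}$. In both ranges the first absolute moment of the kernel is at most $C$. Thus, uniformly in $T$,

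$$\langle|Y_T|\rangle\le CK^4\nu^{-1}\log(1/\alpha)+\frac P{\alpha H}\le CK^6.\tag{4.7}$$

*The linear part.* Each $Z_T(y)$ is Gaussian. Let $T\ge1/\alpha$, and note that $\nu k^2+\alpha\le2\alpha$.

- In case (S), the modulus of its mean is at least $C^{-1}ak\alpha^{-1}|\cos ky|\ge C^{-1}K^{16}|\cos ky|$.
- In case (W), its standard deviation is at least $C^{-1}ck\alpha^{-1/2}|\cos ky|\ge C^{-1}K^{16}|\cos ky|$.
- In case (V), its variance is
$$\frac1{LH}\sum_{\kappa\in\frac{2\pi}H\mathbb Z\setminus\{0\}}|\hat\gamma(0,\kappa)|^2\,\frac{1-e^{-2(\nu\kappa^2+\alpha)T}}{2(\nu\kappa^2+\alpha)}\ge\frac1{CL\sqrt\alpha}\ge C^{-1}K^{31}.$$
Here we kept only $|\kappa|\le\sqrt\alpha/C$ and used $\hat\gamma(0)=\int\gamma\ne0$.

In all three cases, $(\mathbb EZ_T(y)^2)^{1/2}\ge K^{15}/C$ outside a set of $y$ of relative measure at most $C/K$.

Every Gaussian variable $Z$ satisfies

$$\mathbb Eb(Z)\le CM(\mathbb EZ^2)^{-1/2}.$$

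To see this, let $z_0$ be its mean. If the standard deviation is at least $|z_0|$, bound the density by its maximum and use $\int b=\pi M$. Otherwise, the density is at most $C/|z_0|$ on $|s|\le|z_0|/2$, while $b\le M/|z_0|$ off that interval.

It follows that $\langle b(Z_T)\rangle\le C/K$. By stationarity and (4.7),

$$\langle b(\bar\omega)\rangle\le\frac CK+\frac CM\big(K^6+e^{-\alpha T}\mathbb E\|\omega\|\big).$$

Let $T\to\infty$. ∎

### Step 2. The non-zonal vorticity is small in probability

Define

$$\lambda=(\sigma^2+|\theta|_*^2)^{1/2},\qquad q=\theta/\lambda.$$

Then $\bar q=0$ and $|q|_*\le1$.

**Lemma 7.** $\langle q^2\rangle\le C/K$.

*Proof.* *The equation for $q$.* For each $y$ we have $q=\Phi(\theta)$, where

$$\Phi(f)=f(\sigma^2+|f|_*^2)^{-1/2}$$

acts on the Hilbert space of mean-zero functions of $x$. Its derivatives satisfy $\|D\Phi\|\le\sigma^{-1}$ and $\|D^2\Phi\|\le C\sigma^{-2}$. The map $\Phi$ commutes with translations in $x$. So, for both $i=x$ and $i=y$,

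$$\partial_iq=D\Phi\,\partial_i\theta,\qquad\partial_i^2q=D\Phi\,\partial_i^2\theta+D^2\Phi(\partial_i\theta,\partial_i\theta).$$

Itô's formula and (4.4) give

$$dq=(-U\partial_xq+\nu\Delta q+F_1)dt+\sum_jD\Phi\,\tilde\gamma_j\,dB_j,\tag{4.8}$$

where

$$F_1=D\Phi\,F-\nu\sum_iD^2\Phi(\partial_i\theta,\partial_i\theta)+\tfrac12\sum_jD^2\Phi(\tilde\gamma_j,\tilde\gamma_j).$$

By (4.1), (4.5) and (4.6),

$$\langle|F_1|_*\rangle+\nu\langle|\nabla q|^2\rangle\le CK^6,\qquad\sum_j|D\Phi\,\tilde\gamma_j|_*^2\le CK^6.\tag{4.9}$$

*An approximate inverse of the shear.* In this proof, $+$ denotes evaluation at $y+h$. Put

$$\Omega(t,y)=\frac{U-U^+}h=\frac1h\int_0^h\bar\omega(t,y+s)\,ds,\qquad\Omega_0=\Omega(0,\cdot).$$

By (4.1), $\nu\langle|\Omega'|^2\rangle\le C$ and $\langle|\Omega-\bar\omega|\rangle\le Ch\nu^{-1/2}$. Lemma 6 therefore gives $\langle b(\Omega_0)\rangle\le C/K$.

Average (4.3) over $[y,y+h]$. The term $\nu\bar\omega''+R''$ becomes a difference quotient of $\nu\bar\omega'+R'$. By (4.1) and (4.2), its modulus has average at most $CK^4/h$. The drag and the forces contribute at most $C$ over a unit time interval. Hence

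$$\langle|\Omega(t)-\Omega_0|\rangle\le CK^9\qquad(0\le t\le1).$$

Define the time-independent random function

$$m(y)=\frac{\Omega_0}{M^2+\Omega_0^2}.$$

It satisfies $|m|\le1/M$, $|m'|\le|\Omega_0'|/M^2$ and $m\Omega_0=1-b(\Omega_0)$. Consequently,

$$\langle|m\Omega(t)-1|\rangle\le C/K+CK^9/M\le C/K\qquad(0\le t\le1).\tag{4.10}$$

*The cross term.* Recall that $J=\partial_x^{-1}$. Consider

$$I(t)=[\rho\,m\,q^+(t)\,Jq(t)],\qquad|I(t)|\le L/M.$$

Apply Itô's formula, using (4.8). The function $m$ is bounded and determined at time 0, so the stochastic integrals have mean zero. The two transport terms give

$$-U^+\,\overline{\partial_xq^+\,Jq}-U\,\overline{q^+q}=(U^+-U)\,\overline{q^+q}=-h\Omega\,\overline{q^+q}.$$

The viscous terms give

$$-2\nu[\rho m\,\nabla q^+\cdot J\nabla q]-\nu\big[(\rho m)'\big(\partial_yq^+\,Jq+q^+J\partial_yq\big)\big].$$

We estimate their expectations by (4.9), Cauchy–Schwarz and $|q|_*\le1$. The first term is at most $CLK^6/M$. In the second, the part containing $m'$ is at most $CLK^3/M^2$, and the part containing $\rho'$ is negligible. The terms containing $F_1$ and the quadratic covariation are also at most $CLK^6/M$, by (4.9).

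Integrating over $0\le t\le1$, we conclude that

$$\Big|\int_0^1\langle m\,\Omega(t)\,q^+(t)\,q(t)\rangle\,dt\Big|\le\frac{CLK^6}{hM}\le\frac CK.$$

Since $|\overline{q^+q}|\le1$, (4.10) and stationarity give $|\langle q^+q\rangle|\le C/K$. Finally, by (4.9),

$$\langle q^2\rangle\le\langle q^+q\rangle+\langle|q^+-q|^2\rangle^{1/2}\le\frac CK+ChK^3\nu^{-1/2}\le\frac CK.\qquad∎$$

### Step 3. Dissipation occurs where the non-zonal vorticity is small

**Lemma 8.**

$$\nu\langle|\bar\omega'|^2\rangle+\nu\big\langle|q|_*^2\,|\nabla\theta|_*^2\big\rangle+\alpha\langle\omega^2\rangle\le C/L.$$

*Proof.* Let $X=|\theta|_*^2$. The zonal velocity drops out of its equation:

$$dX=\Big(\nu X''-2\nu|\nabla\theta|_*^2+2\overline{\theta F}+\sum_j|\tilde\gamma_j|_*^2\Big)dt+2\sum_j\overline{\theta\tilde\gamma_j}\,dB_j.$$

Let $\psi(X)=\sigma^2\log(1+X/\sigma^2)$. Then $0\le\psi(X)\le X$ and $\psi''\le0$. Moreover,

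$$\psi'(X)=1-|q|_*^2,\qquad\psi'(X)\,|\theta|_*\le\sigma,\qquad X|\psi''(X)|\le|q|_*^2.$$

Itô's formula for $[\rho\,\psi(X)]$ and stationarity give

$$2\nu\langle\psi'|\nabla\theta|_*^2\rangle=\Big\langle\psi'\sum_j|\tilde\gamma_j|_*^2\Big\rangle+\nu\langle\psi'X''\rangle+2\langle\psi'\,\overline{\theta F}\rangle+2\Big\langle\psi''\sum_j\big(\overline{\theta\tilde\gamma_j}\big)^2\Big\rangle.$$

We bound the four terms on the right from below.

- The first is at least $2\eta-C/L$, by (4.6) and Lemma 7.
- The second equals $\nu\,\mathbb E[\rho''\psi(X)]-\nu\langle\psi''|X'|^2\rangle$. Both parts are finite, since $|\psi''||X'|^2\le4|\nabla\theta|_*^2$. The first part is negligible and the second is nonnegative.
- The third is at least $-C\sigma K^2=-C/K$, by (4.5).
- The fourth is at least $-4\eta\langle q^2\rangle\ge-C/K$, by Lemma 7.

Since $K\ge L$, we obtain

$$\nu\big\langle(1-|q|_*^2)\,|\nabla\theta|_*^2\big\rangle\ge\eta-C/L.$$

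Subtract this from (3.1), using $|\nabla\omega|_*^2=|\bar\omega'|^2+|\nabla\theta|_*^2$ and $\mu\le1/L$. ∎

### Conclusion

Lemma 8 and (3.1) give $\big|\nu\langle|\nabla\omega|^2\rangle-\eta\big|\le C/L$. It remains to estimate the viscous term in (3.2).

Split $\omega=\omega_s+\omega_\ell$, where

$$\omega_s=\sigma q,\qquad\omega_\ell=\bar\omega+\theta-\sigma q.$$

The first part has small amplitude: $|\omega_s|_*\le\sigma$. For the second part,

$$\partial_i(\theta-\sigma q)=\Big(1-\frac\sigma\lambda\Big)\partial_i\theta+\frac{\sigma\,\theta\;\overline{\theta\,\partial_i\theta}}{\lambda^3}.$$

Since $1-\sigma/\lambda\le1-\sigma^2/\lambda^2=|q|_*^2$, the right side has $|\cdot|_*$-norm at most $2|q|_*^2|\partial_i\theta|_*$. Lemma 8 therefore gives

$$\nu\langle|\nabla\omega_\ell|^2\rangle\le C/L.\tag{4.11}$$

For $|r|\le L/2$, one integration by parts yields

$$\nu\langle\delta_r\omega\,\nabla\omega\rangle\simeq\nu\langle\delta_r\omega_s\,\nabla\omega\rangle-\nu\langle\omega_s\,\nabla\delta_r\omega_\ell\rangle+\nu\langle\delta_r\omega_\ell\,\nabla\omega_\ell\rangle.$$

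The first two terms are $O(\sigma)$, by Cauchy–Schwarz, (4.1) and (4.11). For the third, write

$$\delta_r\omega_\ell=\int_0^1r\cdot\nabla\omega_\ell(\cdot+tr)\,dt.$$

By (4.11), that term is $O(|r|/L)$. Inserting these bounds and Lemma 8 into (3.2), we get

$$|S_\omega(l)-S_\omega^0(l)|\le C\big(K^{-3}+l/L\big)\qquad(0<l\le L/2).$$

Lemma 5 and (1.4) then give

$$|S_u-S_u^0|+|S_\parallel-S_\parallel^0|\le C\big(l^2K^{-3}+l^3/L+K^{-64}\big).$$

For $l\ge K^{-2}=\alpha^{1/32}$, we have $K^{-3}\le l/L$ and $K^{-64}\le l^3/L$. This proves (1.6). The laws (1.7) and (1.8) follow from (3.5) and (3.6). ∎

## References

1. J. Bedrossian, A. Blumenthal, S. Punshon-Smith, *Lagrangian chaos and scalar advection in stochastic fluid mechanics*, J. Eur. Math. Soc. 24 (2022); arXiv:1809.06484.
2. J. Bedrossian, M. Coti Zelati, *Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows*, Arch. Ration. Mech. Anal. 224 (2017).
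3. J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, F. Weber, *Sufficient conditions for dual cascade flux laws in the stochastic 2d Navier–Stokes equations*, Arch. Ration. Mech. Anal. 237 (2020); arXiv:1905.03299.
4. D. Bernard, *Three-point velocity correlation functions in two-dimensional forced turbulence*, Phys. Rev. E 60 (1999).
5. Y. Cacchiò, A. Hannani, G. Staffilani, *On the effect of the Coriolis force on the enstrophy cascade*, arXiv:2504.01729.
6. Y. Cacchiò, A. Hannani, G. Staffilani, *Two-dimensional β-plane turbulence: dual cascade and zonal jets*, arXiv:2608.22021.
7. Y. Cacchiò, A. Hannani, G. Staffilani, *Well-posedness and regularity properties of 2d β-plane stochastic Navier–Stokes equations in a periodic channel*, Boll. Unione Mat. Ital. (2024), doi:10.1007/s40574-024-00451-6.
8. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
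9. E. Dudley, *Necessary and sufficient conditions for Kolmogorov's flux laws on $\mathbb T^2$ and $\mathbb T^3$*, Nonlinearity 37 (2024); arXiv:2305.05717.
10. G. L. Eyink, *Exact results on stationary turbulence in 2D: consequences of vorticity conservation*, Physica D 91 (1996).
11. A. Frishman, *The culmination of an inverse cascade: mean flow and fluctuations*, Phys. Fluids 29 (2017); arXiv:1710.09250.
12. S. Kuksin, A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*, Cambridge University Press, 2012.
13. E. Lindborg, *Can the atmospheric kinetic energy spectrum be explained by two-dimensional turbulence?*, J. Fluid Mech. 388 (1999).
14. S. Papathanasiou, *Sufficient conditions for local scaling laws for stationary martingale solutions to the 3D Navier–Stokes equations*, arXiv:2007.08838.
15. J. Serrin, *On the interior regularity of weak solutions of the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 9 (1962).
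16. J.-H. Xie, O. Bühler, *Exact third-order structure functions for two-dimensional turbulence*, J. Fluid Mech. 851 (2018).
17. V. Yakhot, *Two-dimensional turbulence in the inverse cascade range*, Phys. Rev. E 60 (1999).
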